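\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hk}{\mathrm{hk}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Intersection density of quasiprimitive groups]{A power saving for the intersection density of quasiprimitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that every quasiprimitive permutation group of degree $n$ has intersection density at most $n^{1-c}$. In particular, the derangement graph of such a group has chromatic number at least $n^c$.

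The main work concerns the alternating groups. For all their transitive actions we prove the bound $n^{2/3+o(1)}$, and we give actions with intersection density $n^{1/2-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Erd\H{o}s-Ko-Rado theorem~\cite{EKR} says that, for $2k\le n$, no family of pairwise intersecting $k$-subsets of an $n$-set is larger than the family of all $k$-subsets through one point. Deza and Frankl~\cite{DF} proved its analogue for the symmetric group, and the same question can be asked of any transitive group.

Let $G$ be transitive on a set $\Omega$ of size $n$. A subset $\F$ of $G$ is \textbf{\textit{intersecting}} if any two of its elements agree on some point. Equivalently, $\F$ is a coclique of the \textbf{\textit{derangement graph}} $\Gamma_G$, in which $x$ and $y$ are adjacent when $xy^{-1}$ has no fixed point. The \textbf{\textit{intersection density}} of $G$, introduced in~\cite{LSP}, is
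\[
\rho(G):=\max\{|\F|/|G_\omega| \mid \F\subseteq G\text{ is intersecting}\}.
\]
We have $\rho(G)=1$ when $G$ is $2$-transitive~\cite{MST}, but $\rho(G)$ is unbounded on primitive groups~\cite{LSP}.

Meagher, Razafimahatratra and Spiga~\cite{MRS} proved that $\Gamma_G$ contains a triangle when $n\ge3$, so that $\rho(G)\le n/3$. For $n>30$, this was improved to $n/4$ in~\cite{CGS}. Among the questions raised in~\cite{MRS} are the following two.

\begin{question}\label{q:main}\hfill
\begin{enumerate}
\item Is $n$ bounded in terms of $k$ when $\Gamma_G$ is $k$-partite?
\item How large can $\rho(G)$ be when $G$ is quasiprimitive?
\end{enumerate}
\end{question}

Recall that $G$ is \textbf{\textit{quasiprimitive}} if all its non-identity normal subgroups are transitive, and \textbf{\textit{innately transitive}} if it has a transitive minimal normal subgroup. Primitive groups are quasiprimitive, and quasiprimitive groups are innately transitive.

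For arbitrary transitive groups, the first question is tied to a conjecture of Neumann and Praeger on Kronecker classes, see~\cite{AS}. For innately transitive groups, Fusari, Previtali and Spiga~\cite{FPS} bounded $n$ in terms of the clique number of $\Gamma_G$, which gives $\rho(G)=o(n)$. As for the second question, Li, Pantangi, Song and Xie proposed the following answer and verified it for the Suzuki groups.

\begin{conjecture}[\cite{LPSX}]\label{conj}
Quasiprimitive groups of degree $n$ have intersection density $O(n^{1/2})$.
\end{conjecture}

We do not prove this conjecture. Our main result is a bound of the conjectured shape with a larger exponent. To our knowledge, no general bound saving a power of $n$ has been published, even for primitive groups.

\begin{theorem}\label{thrm:main1}
There is an absolute constant $c>0$ such that $\rho(G)\le n^{1-c}$, for every innately transitive group $G$ of degree $n$.
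\end{theorem}

A $k$-partite derangement graph has a coclique of size at least $|G|/k$. Hence, for these groups, the first part of Question~\ref{q:main} has a polynomial answer.

\begin{corollary}
If $G$ is innately transitive of degree $n$ and $\Gamma_G$ is $k$-partite, then $n\le k^{1/c}$.
\end{corollary}

The hardest case of Theorem~\ref{thrm:main1} is that of the alternating groups, and here our exponent is explicit.

\begin{theorem}\label{thrm:main2}
Let $\eps>0$ and let $m$ be sufficiently large in terms of $\eps$.
\begin{enumerate}
\item If $G$ has degree $n$ and has a transitive subgroup isomorphic to a direct power of $\Alt(m)$, then $\rho(G)\le n^{2/3+\eps}$.
\item The group $\Alt(m)$ has a transitive action, of degree $n>1$, with intersection density at least $n^{1/2-\eps}$.
\end{enumerate}
\end{theorem}

As in~\cite{EFP,Ellis,MST}, we start from the positivity of certain character sums. Those papers deal with specific actions, whereas here the point stabilizer is arbitrary. Structure theorems for product sets, based on hypercontractivity, are known in alternating and special linear groups~\cite{KL,EKL}. However, in $\Alt(m)$ we must handle sets of density as small as $m^{-m/3}$. Our approach is to show that positivity forces the distribution of the cycle type of $xy^{-1}$, for $x,y\in\F$, to depend smoothly on the lengths of the long cycles, in a suitable weighted sense. By interpolation, these lengths can then be replaced by distinct primes, and a subgroup containing such an element has large alternating composition factors.

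Section~\ref{sec:basic} reduces the problem to simple groups. Section~\ref{sec:alt} proves the first part of Theorem~\ref{thrm:main2}. Section~\ref{sec:lie} deals with groups of Lie type and completes the proof of Theorem~\ref{thrm:main1}, which depends on the Classification of the Finite Simple Groups. Section~\ref{sec:ex} contains the examples for the second part of Theorem~\ref{thrm:main2}, and Section~\ref{sec:future} contains some open questions.

\section{Basic Results on Intersection Density}\label{sec:basic}

Given $H\le G$, we say that $\F\subseteq G$ is \textbf{\textit{$H$-intersecting}} if every element of $\F\F^{-1}$ lies in a conjugate of $H$. We write $\rho(G,H)$ for the maximum of $|\F|/|H|$ over these sets. If $H<G$, then there is a derangement on the cosets of $H$ by Jordan's theorem, and hence $|\F|\le|G|/2$.

If $X\le G$ and $\F\subseteq G$, then averaging over the right cosets of $X$ gives a set $\F'\subseteq X$ with
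\begin{equation}\label{eq:avg}
\F'\F'^{-1}\subseteq\F\F^{-1}\quad\text{and}\quad|\F'|/|X|\ge|\F|/|G|.
\end{equation}
In particular, $\rho(G)\le\rho(X)$ when $X$ is transitive, as observed in~\cite{MRS}.

\begin{lemma}\label{l:prod}
Let $N=T_1\times\cdots\times T_k$ and let $0<c\le1$. If $\rho(T_i,K)\le|T_i:K|^{1-c}$ for all $i$ and all $K\le T_i$, then $\rho(N,H)\le|N:H|^{1-c}$ for all $H\le N$.
\end{lemma}
\begin{proof}
Let $H_i$ be the projection to $T_i$ of $H\cap(T_i\times\cdots\times T_k)$, so that $|H|=\prod_i|H_i|$. Let $\F$ be $H$-intersecting. The $i$th coordinates of the elements of $\F$ having given first $i-1$ coordinates form an $H_i$-intersecting subset of $T_i$. Thus $|\F|\le\prod_i|H_i||T_i:H_i|^{1-c}=|H||N:H|^{1-c}$.
\end{proof}

A minimal normal subgroup is a direct product of simple groups. So it suffices to prove our upper bounds for simple groups.

For a non-empty $\F\subseteq G$ and an irreducible character $\chi$ of $G$, define
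\[
a_\chi:=|\F|^{-2}\sum_{x,y\in\F}\chi(xy^{-1}).
\]
This is the squared Hilbert-Schmidt norm of the average over $\F$ of a unitary representation affording $\chi$, and so $a_\chi\ge0$. By the orthogonality relations,
\begin{equation}\label{eq:orth}
\sum_\chi a_\chi\chi(1)=\frac{|G|}{|\F|},\qquad\sum_\chi a_\chi\chi(g)=0\quad\text{if no conjugate of $g$ lies in $\F\F^{-1}$}.
\end{equation}
The next lemma is a form of the ratio bound.

\begin{lemma}\label{l:ratio}
Let $\F$ and $Z$ be non-empty subsets of the derived subgroup $G'$, with no conjugate of an element of $Z$ in $\F\F^{-1}$. If the average over $Z$ of each non-linear irreducible character $\chi$ has absolute value at most $\theta\chi(1)$, then $|\F|\le\theta|G'|$.
\end{lemma}
\begin{proof}
Average the second identity in~\eqref{eq:orth} over $Z$. The linear characters contribute $|G:G'|$, and the others contribute at most $\theta|G|/|\F|$ in absolute value.
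\end{proof}

\section{Alternating Groups}\label{sec:alt}

Throughout this section we fix $0<\eps<1/100$, we let $m$ be large in terms of $\eps$, and all estimates are uniform in the other parameters. Let $H$ be a subgroup of $\Alt(m)$ of index $n>1$, let $\F\subseteq\Alt(m)$ be non-empty and $H$-intersecting, and set $\mu:=|\F|/m!$. We prove that
\begin{equation}\label{eq:goal}
\mu\le n^{-1/3+5\eps}.
\end{equation}
Since $|\F|/|H|=2\mu n$ and $n\ge m$, this gives the first part of Theorem~\ref{thrm:main2}, by Lemma~\ref{l:prod}.

\subsection{General notation and background results}

We use the notation of~\cite{Mac} for symmetric functions. We write $f^\lambda$ and $f^{\lambda/\kappa}$ for the numbers of standard tableaux, and $\hk(\lambda)$ for the product of the hook lengths of $\lambda$.

Regard $\F$ as a subset of $\Sym(m)$, write $a_\lambda$ for $a_{\chi^\lambda}$, and set $\Phi:=\sum_{\lambda\vdash m}a_\lambda s_\lambda$. Then
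\begin{equation}\label{eq:pars}
a_\lambda\ge0,\qquad a_{(m)}=1,\qquad\sum_\lambda a_\lambda f^\lambda=1/\mu.
\end{equation}
Moreover, by~\eqref{eq:orth}, if $r_1,\ldots,r_s$ are distinct and no element of $H$ has cycles of all these lengths, then
\begin{equation}\label{eq:van}
\langle\Phi,p_{r_1}\cdots p_{r_s}X\rangle=0\quad\text{for every symmetric function }X.
\end{equation}
We use three parameters,
\[
\gamma:=\lceil m^{2/3+\eps}\rceil,\qquad b:=\lceil m^{2/3+2\eps}\rceil,\qquad D_0:=2m/b.
\]
Observe that $D_0^2\log m=o(\gamma)$.

\subsection{Subgroups of small index}

Suppose $\log n\le m^{2/3+3\eps}$. By~\cite[Theorem~5.2A]{DM}, $H$ lies between the pointwise and the setwise stabilizer of a $k$-set, where $1\le k\le2m^{2/3+3\eps}$. In particular, $n\le m^k$. If $k<2/\eps$, then $\mu\le\binom mk^{-1}$ by Ellis's theorem on setwise intersecting families~\cite{Ellis}, and~\eqref{eq:goal} follows.

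Assume $k\ge2/\eps$. No element of $H$ has a cycle of length $m-k+1$, so $\Phi$ is orthogonal to $p_{m-k+1}s_{(k-1)}$. By the Murnaghan-Nakayama rule, this product is $s_{(m)}$ plus a signed sum of distinct $s_\lambda$, where $\lambda=(i,j,1^{m-i-j})$, $k-1\le i\le m-k$ and $j\ge1$. For these, the hook length formula gives
\[
f^\lambda=\binom mi\binom{m-i-1}{j-1}\frac{i-j+1}{m-j+1}\ge\frac1m\binom m{k-1}.
\]
The sum of the corresponding $a_\lambda$ is at least $1$. Thus~\eqref{eq:pars} yields
\[
\mu\le m\binom m{k-1}^{-1}\le m^{2-(1/3-4\eps)k}\le n^{-1/3+5\eps}.
\]
For the rest of the section we may therefore suppose that
\begin{equation}\label{eq:large}
\log n\ge m^{2/3+3\eps}.
\end{equation}

\subsection{Large prime divisors of $|H|$}

A prime $\ell\ge\gamma$ is \textbf{\textit{bad}} if it divides the order of a non-alternating composition factor of $H$, and \textbf{\textit{good}} otherwise.

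\begin{lemma}\label{l:primes}
There are at most $m^{2/3}$ bad primes. If $\ell_1,\ldots,\ell_s$ are distinct good primes and $\prod_i(\ell_i!/2)>|H|$, then no element of $H$ has order divisible by $\ell_1\cdots\ell_s$.
\end{lemma}
\begin{proof}
On each orbit of $H$ choose a maximal chain of systems of imprimitivity. Every composition factor of $H$ is a composition factor of one of the resulting primitive components, and the degrees of these components sum to at most $m$. A bad prime arises from a component of degree $d\ge\gamma$ not containing $\Alt(d)$. Such a component has order at most $50d^{\sqrt d}$ by~\cite{Mar}, so it accounts for at most $2\sqrt d\le2d/\sqrt\gamma$ bad primes. This proves the first claim.

Suppose $H$ has a cyclic subgroup of order $\ell_1\cdots\ell_s$, and intersect it with a composition series of $H$. This distributes the primes $\ell_i$ among alternating composition factors. A factor $\Alt(d)$ receiving the primes $\ell_i$ with $i\in I$ has an element of order $\prod_{i\in I}\ell_i$, so $d\ge\sum_{i\in I}\ell_i$. Hence $|H|\ge\prod_i(\ell_i!/2)$.
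\end{proof}

\subsection{A linear functional}

Let $g(t):=\gamma^t/t!$ for integers $t\ge0$, and let $g(t):=0$ for $t<0$. For $\lambda\vdash m$ and a partition $\kappa$ of $m-t$, set
\begin{equation}\label{eq:aitken}
\sigma_{\lambda/\kappa}:=\langle s_\lambda,e^{\gamma p_1}s_\kappa\rangle=g(t)f^{\lambda/\kappa}=\det\bigl[g\bigl((\lambda_i-i)-(\kappa_j-j)\bigr)\bigr]_{i,j}.
\end{equation}
The last equality is Aitken's formula. This quantity is non-negative and is unchanged when both partitions are conjugated. Define
\[
A_\kappa:=\langle\Phi,e^{\gamma p_1}s_\kappa\rangle=\sum_\lambda a_\lambda\sigma_{\lambda/\kappa},
\]
which is zero when $|\kappa|>m$.

Let $\inn(\kappa)$ be the number of boxes of $\kappa$ with content in $[-b,b]$. If $\kappa=(\alpha\mid\beta)$ in Frobenius notation, then $\inn(\kappa)=\sum_i(\min(\alpha_i,b)+\min(\beta_i,b)+1)$. We fix a partition $\nu$ for which $A_\nu e^{\inn(\nu)}$ is as large as possible. As $A_{(m)}=1$, we have
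\begin{equation}\label{eq:max}
A_\nu\ge e^{-\inn(\nu)}\quad\text{and}\quad A_\kappa\le e^{\inn(\nu)-\inn(\kappa)}A_\nu\quad\text{for all }\kappa.
\end{equation}

Call a Frobenius coordinate (an arm or a leg) \textbf{\textit{large}} if it is at least $b-\gamma$. Suppose that $\nu$ has $D$ large coordinates, so that $D\le D_0$. Write the $j$th of them as $b_j+u_j$, where $b_j$ is the minimum of this coordinate and $b$. Then $|\nu|=\inn(\nu)+|u|$, where $|u|:=\sum_ju_j$.

Let $v$ be a vector of $D$ non-negative integers, and replace the $j$th large coordinate of $\nu$ by $b_j+v_j$, for every $j$. If two arms or two legs coincide, set $\sgn(v):=0$. Otherwise, sorting the arms and the legs gives a partition $\nu(v)$, and we let $\sgn(v)$ be the product of the signs of the two sorting permutations. We define a linear functional $\Lambda$ on $\mathbb R[z_1,\ldots,z_D]$ by
\[
\Lambda(z^v):=\sgn(v)A_{\nu(v)}/A_\nu.
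\]
Since $\inn(\nu(v))\ge\inn(\nu)$, we obtain from~\eqref{eq:max} that
\[
\Lambda(z^u)=1\quad\text{and}\quad|\Lambda(P)|\le\|P\|,
\]
where $\|P\|$ is the sum of the absolute values of the coefficients of $P$. We write $\pi_r:=z_1^r+\cdots+z_D^r$.

The next two lemmas give the properties of $\Lambda$ that we need. The first comes from the intersection condition and the second from positivity.

\begin{lemma}\label{l:rel}
Let $\ell_1,\ldots,\ell_s$ be distinct good primes with $s\le D$ and $\prod_i(\ell_i!/2)>|H|$. Then $|\Lambda(z^v\pi_{\ell_1}\cdots\pi_{\ell_s})|\le m^De^{-\gamma}$, for every $v$.
\end{lemma}
\begin{proof}
If $\sgn(v)=0$, then $\Lambda(z^vS)=0$ for every symmetric polynomial $S$, by antisymmetry. So assume $\sgn(v)\ne0$. By~\eqref{eq:van} and Lemma~\ref{l:primes},
\[
\langle\Phi,e^{\gamma p_1}p_{\ell_1}\cdots p_{\ell_s}s_{\nu(v)}\rangle=0.
\]
By the Murnaghan-Nakayama rule, the left side is a sum of terms $\pm A_\kappa$, one for each way of adding rim hooks of lengths $\ell_1,\ldots,\ell_s$ to $\nu(v)$ in turn. At most $m^s$ terms are non-zero.

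Call a rim hook regular if all its contents are greater than $b-\gamma$, or all are less than $-(b-\gamma)$. Adding a regular rim hook of length $\ell$ amounts to increasing one large coordinate by $\ell$ and sorting. For an arm, the sign of the rim hook is the sign of the sorting permutation. Since $\ell$ is odd, the same holds for a leg. Therefore the terms involving only regular rim hooks sum to $\sgn(v)A_\nu\Lambda(z^v\pi_{\ell_1}\cdots\pi_{\ell_s})$.

The contents of any other rim hook of length $\ell_i$ form an interval of at least $\gamma$ integers which meets $[-(b-\gamma),b-\gamma]$. So at least $\gamma$ of them lie in $[-b,b]$. Each remaining term thus has $\inn(\kappa)\ge\inn(\nu)+\gamma$, and is at most $e^{-\gamma}A_\nu$ in absolute value by~\eqref{eq:max}.
\end{proof}

\begin{lemma}\label{l:smooth}
Let $B\subseteq\{1,\ldots,D\}$, and suppose that $v_j\ge\gamma$ and $J_j\ge1$ for all $j\in B$. Then
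\[
\Bigl|\Lambda\Bigl(z^v\prod_{j\in B}(1-z_j)^{J_j}\Bigr)\Bigr|\le\prod_{j\in B}m^{O(D_0)}(J_j/\gamma)^{J_j/2}.
\]
\end{lemma}
\begin{proof}
We start with an inequality in one variable. Let $Y$ be a set of at most $D_0$ integers in $[0,m]$, let $\varphi(x)=\sum_{y\in Y}C_y\,g(y-x)$ with $C_y\in\mathbb R$, and let $\nabla\varphi(x):=\varphi(x)-\varphi(x+1)$. We claim that
\begin{equation}\label{eq:onevar}
|\nabla^J\varphi(x)|\le m^{O(D_0)}(J/\gamma)^{J/2}\sum_{x'\ge x-\gamma}|\varphi(x')|.
\end{equation}
The $J$th backward difference of $g$ is $g$ times the $J$th Charlier polynomial, whose squared norm with respect to the Poisson distribution $e^{-\gamma}g$ is $J!/\gamma^J$, see~\cite[Section~2.81]{Sz}. By the Cauchy-Schwarz inequality,
\[
|\nabla^J\varphi(x)|\le e^\gamma(J/\gamma)^{J/2}\sum_{y\ge x}|C_y|.
\]
Fix $y\in Y$ with $y\ge x$, and set $x_1:=y-\gamma$. Expand the polynomial $P(t):=\prod_{y'\in Y\setminus\{y\}}(t-y'+x_1)$ in falling factorials, as $\sum_{i<D_0}P_i\cdot(t)_i$. Here $|P_i|\le m^{O(D_0)}$. Since $(t)_i\,g(t)=\gamma^ig(t-i)$ for all integers $t$, we have
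\[
\sum_iP_i\gamma^i\varphi(x_1+i)=\sum_{y'\in Y}C_{y'}P(y'-x_1)g(y'-x_1)=C_yP(\gamma)g(\gamma).
\]
Now $|P(\gamma)|\ge1$ and $g(\gamma)\ge e^\gamma/m$. Thus $e^\gamma|C_y|\le m^{O(D_0)}\sum_{x'\ge x-\gamma}|\varphi(x')|$, which proves~\eqref{eq:onevar}.

For $\lambda\vdash m$, set $F_\lambda(v):=\sgn(v)\sigma_{\lambda/\nu(v)}$. Suppose that the $j$th large coordinate is an arm, and fix the other entries of $v$. Expanding~\eqref{eq:aitken} along the column of this arm shows that $F_\lambda$, as a function of $b_j+v_j$, has the form of $\varphi$, where $Y$ is the set of large arms of $\lambda$. For a leg, the same follows by conjugation. This form is preserved by taking differences in the other variables. So we may apply~\eqref{eq:onevar} to each $j\in B$ in turn, and we get
\[
\Bigl|\Bigl(\prod_{j\in B}\nabla_j^{J_j}\Bigr)F_\lambda(v)\Bigr|\le\prod_{j\in B}m^{O(D_0)}(J_j/\gamma)^{J_j/2}\sum_{v'}|F_\lambda(v')|.
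\]
Here $v'$ agrees with $v$ outside $B$, and $0\le v'_j\le m$ for $j\in B$. Multiply by $a_\lambda$ and sum over $\lambda$. The sign of $F_\lambda(v')$ does not depend on $\lambda$, and $a_\lambda\ge0$. Hence $\sum_\lambda a_\lambda|F_\lambda(v')|=A_\nu|\Lambda(z^{v'})|\le A_\nu$, and the lemma follows.
\end{proof}

\subsection{Passing to cycles of prime length}

\begin{proposition}\label{p:key}
There is a vector $v$ with $|v|=|u|$ such that
\[
|\Lambda(z^v)|\ge m^{-O(D^2)}\quad\text{and}\quad\sum_j\log v_j!\le\log|H|+O(D\gamma\log m).
\]
\end{proposition}
\begin{proof}
We may assume $D\ge1$. The proof has three steps.

\smallskip\noindent\textbf{Step 1: a product of power sums.} For $0\le r\le m$ and every $i$, we have
\begin{equation}\label{eq:div}
z_i^r=\sum_{j=0}^{D-1}S_{r,j}z_i^j,\quad\text{where }S_{r,j}:=\sum_{l=0}^{D-1-j}(-1)^le_l(z)h_{r-j-l}(z).
\end{equation}
This follows by comparing coefficients of $t^r$ in $(1-z_it)^{-1}=\prod_l(1-z_lt)^{-1}\prod_{l\ne i}(1-z_lt)$. Each $S_{r,j}$ is symmetric and homogeneous, with $\|S_{r,j}\|\le m^{O(D)}$.

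Apply~\eqref{eq:div} to every factor of $z^u$. As $\Lambda(z^u)=1$, there are a vector $y$ with entries less than $D$ and a monomial symmetric polynomial $M_w$, with $|y|+|w|=|u|$, such that
\[
|\Lambda(z^yM_w)|\ge m^{-O(D^2)}.
\]
Expanding $M_w$ into monomials and reordering $w$, we find that $v:=y+w$ satisfies the first inequality of the statement.

On the other hand, by M\"obius inversion on set partitions, $M_w$ is a linear combination of products $\pi_{r_1}\cdots\pi_{r_s}$ with $s\le D$, where the $r_i$ are obtained by merging non-zero entries of $w$. The absolute values of the coefficients sum to at most $D!$. So one such product satisfies
\begin{equation}\label{eq:ps}
|\Lambda(z^y\pi_{r_1}\cdots\pi_{r_s})|\ge m^{-O(D^2)}.
\end{equation}
Since $\sum_j\log v_j!\le\sum_i\log r_i!+D^2\log m$, it remains to prove that
\begin{equation}\label{eq:left}
\sum_i\log r_i!\le\log|H|+O(D\gamma\log m).
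\end{equation}

\smallskip\noindent\textbf{Step 2: interpolation at primes.} Let $I_0:=\{i\mid r_i\ge4\gamma\}$ and, for $i\in I_0$, let $J_i:=\lceil r_im^{-1/3}\rceil$. Then
\begin{equation}\label{eq:J}
J_i\ge m^{1/3+\eps}\quad\text{and}\quad\sum_{i\in I_0}J_i\le2m^{2/3}.
\end{equation}
We choose, for each $i\in I_0$ in turn, an interval $W_i\subseteq[r_i-\gamma,r_i]$ of $20J_i\lceil\log m\rceil$ integers and a set $L_i\subseteq W_i$ of $J_i$ good primes, so that the sets $L_i$ are pairwise disjoint.

To see that this is possible, recall Ingham's theorem~\cite{Ing} that the prime number theorem holds in intervals of length at least $x^\vartheta$ near $x$, for any fixed $\vartheta>5/8$. It gives at least $\gamma/(2\log m)$ primes in $[r_i-\gamma,r_i]$. By Lemma~\ref{l:primes} and~\eqref{eq:J}, at least $\gamma/(3\log m)$ of these are good and not yet used. Now cover $[r_i-\gamma,r_i]$ by at most $2\gamma/|W_i|$ subintervals of the required length, and apply the pigeonhole principle.

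Let $k_i:=\min W_i$. From~\eqref{eq:div}, we have $\pi_{r_i}=\sum_{j<D}S_{r_i-k_i,j}\,\pi_{k_i+j}$, and here $k_i+j\in W_i$. Substitute this in~\eqref{eq:ps} for $i\in I_0$, and expand into monomials the polynomials $S_{r,j}$ and the $\pi_{r_i}$ with $i\notin I_0$. We obtain integers $r_i'\in W_i$ and a vector $y'$ with
\begin{equation}\label{eq:shift}
\Bigl|\Lambda\Bigl(z^{y'}\prod_{i\in I_0}\pi_{r_i'}\Bigr)\Bigr|\ge m^{-O(D^2)}.
\end{equation}

Let $c_\ell$, for $\ell\in L_i$, be the Lagrange coefficients with $P(r_i')=\sum_\ell c_\ell P(\ell)$ for all polynomials $P$ of degree less than $J_i$. The nodes are distinct integers in $W_i$, so
\[
\sum_{\ell\in L_i}|c_\ell|\le\frac{(2|W_i|)^{J_i-1}}{(J_i-1)!}\le(\log m)^{O(J_i)}.
\]
The polynomial $t^{r_i'}-\sum_\ell c_\ell t^\ell$ vanishes to order $J_i$ at $t=1$, and so it equals $t^{k_i}(1-t)^{J_i}R_i(t)$ for a polynomial $R_i$. The coefficients of $R_i$ are $J_i$-fold partial sums, whence $\|R_i\|\le\binom{|W_i|}{J_i}(1+\sum_\ell|c_\ell|)\le(\log m)^{O(J_i)}$. Thus $\pi_{r_i'}=Q_i+E_i$, where
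\[
Q_i:=\sum_{\ell\in L_i}c_\ell\pi_\ell\quad\text{and}\quad E_i:=\sum_{j=1}^Dz_j^{k_i}(1-z_j)^{J_i}R_i(z_j).
\]

\smallskip\noindent\textbf{Step 3: the error terms.} For $I\subseteq I_0$, we claim that
\begin{equation}\label{eq:err}
\Bigl|\Lambda\Bigl(z^{y'}\prod_{i\in I}E_i\prod_{i\in I_0\setminus I}\pi_{r_i'}\Bigr)\Bigr|\le D^D\exp\Bigl(-\sum_{i\in I}J_i\Bigr).
\end{equation}
Expand the product by choosing one variable from each factor, in at most $D^D$ ways. A variable chosen from some $E_i$ has exponent at least $k_i\ge\gamma$, and carries a power of $1-z_j$ with exponent at most $2m^{2/3}\le2m^{-\eps}\gamma$. By Lemma~\ref{l:smooth}, each choice contributes at most
\[
\prod_{i\in I}(\log m)^{O(J_i)}\,m^{O(D_0)}\,(2m^{-\eps})^{J_i/2}.
\]
Since $D_0\log m=o(J_i)$, this proves~\eqref{eq:err}. Writing $Q_i=\pi_{r_i'}-E_i$, we see that~\eqref{eq:err} still holds with $Q_i$ in place of $\pi_{r_i'}$, at the cost of a factor $2^D$.

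Now substitute $\pi_{r_i'}=Q_i+E_i$ in~\eqref{eq:shift} and expand, letting $I$ denote the set of indices where $E_i$ is chosen. The terms with $\sum_{i\in I}r_i\ge D\gamma$ contribute at most $(4D)^D\exp(-Dm^{1/3+\eps})$ in total. This is negligible compared with the right side of~\eqref{eq:shift}. So some term with $\sum_{i\in I}r_i<D\gamma$ has absolute value at least $m^{-O(D^2)}$.

In this term, expand each $E_i$ into monomials and each $Q_i$ into power sums. By~\eqref{eq:J}, the absolute values of the coefficients sum to at most $\exp(O(m^{2/3}\log\log m))=e^{o(\gamma)}$. Hence there are a vector $y''$ and primes $\ell_i\in L_i$, for $i\in I_0\setminus I$, with
\[
\Bigl|\Lambda\Bigl(z^{y''}\prod_{i\in I_0\setminus I}\pi_{\ell_i}\Bigr)\Bigr|\ge e^{-\gamma/2}.
\]
These primes are good and distinct, so Lemma~\ref{l:rel} forces $\prod_i(\ell_i!/2)\le|H|$. Finally, $\ell_i\ge r_i-\gamma$, and the $r_i$ with $i\notin I_0\setminus I$ sum to at most $5D\gamma$. This proves~\eqref{eq:left}.
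\end{proof}

\subsection{Conclusive analysis}

Let $v$ be as in Proposition~\ref{p:key}, and set
\[
\kappa:=\nu(v),\qquad t:=m-|\kappa|,\qquad R:=m-|v|,\qquad\Delta:=\log m!-\sum_j\log v_j!.
\]
We have $R=t+\inn(\nu)\ge Db/2$, and
\begin{equation}\label{eq:R}
\Delta\ge\log\frac{m!}{(m-R)!}\ge R\log(m/e).
\end{equation}
In particular, $R$ and $D\gamma\log m$ are $o(\Delta)$. So Proposition~\ref{p:key} gives
\begin{equation}\label{eq:Delta}
\Delta\ge(1-o(1))\log n,
\end{equation}
and then $b\log m=o(\Delta)$ by~\eqref{eq:large}. From~\eqref{eq:max}, we have
\begin{equation}\label{eq:A}
A_\kappa\ge m^{-O(D^2)}A_\nu\ge e^{-o(\Delta)}.
\end{equation}
Also, the entropy estimate for multinomial coefficients gives $\Delta\ge\sum_jv_j\log(m/v_j)-O((D+1)\log m)$, so
\begin{equation}\label{eq:small}
\sum_{j\,:\,v_j\le m/2}v_j=O(\Delta).
\end{equation}

Next we bound $\hk(\kappa)$. Consider the row of a large arm $\alpha=b_j+v_j$. Beyond column $\sqrt m$ it has at most $\alpha$ boxes, and their hook lengths are distinct and at most $\alpha+\sqrt m$. Hence the product of the hook lengths in this row is at most
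\[
\alpha!\,m^{O(\sqrt m)}\le v_j!\,b^{b_j}(1+v_j/b)^b\,m^{O(\sqrt m)}.
\]
The same holds for the column of a large leg. There are at most $R-t-\sum_jb_j$ other boxes, each with hook length at most $3b$.

We claim that $\sum_jb\log(1+v_j/b)=o(\Delta)$. The terms with $v_j\le b\log^2m$ contribute $O(R\log\log m)$. Each term with $b\log^2m<v_j\le m/2$ is at most $v_j/\log m$, so these contribute $o(\Delta)$ by~\eqref{eq:small}. There is at most one other term, and it is at most $b\log m$. This proves the claim, and therefore
\begin{equation}\label{eq:hook}
\log\frac{m!}{\hk(\kappa)}\ge\Delta-(R-t)\log b-o(\Delta).
\end{equation}

We now show, in two cases, that
\begin{equation}\label{eq:last}
\log\frac1\mu\ge\log\frac{m!}{\hk(\kappa)}-t\log\gamma-(2\eps+o(1))\Delta.
\end{equation}

\smallskip\noindent\textbf{Case 1: $\Delta\ge m^{1-\eps}$.} As $f^\lambda\ge f^\kappa f^{\lambda/\kappa}$, we deduce from~\eqref{eq:pars} that
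\[
\frac1\mu\ge\frac{f^\kappa A_\kappa}{g(t)}=\binom mt^{-1}\frac{m!}{\hk(\kappa)}\gamma^{-t}A_\kappa.
\]
If $t<m^{1-2\eps}$, then $\log\binom mt=o(\Delta)$. Otherwise, $\log\binom mt\le R(2\eps\log m+1)$. In both cases~\eqref{eq:last} follows from~\eqref{eq:R} and~\eqref{eq:A}.

\smallskip\noindent\textbf{Case 2: $\Delta<m^{1-\eps}$.} By~\eqref{eq:R} and~\eqref{eq:small}, some $j$ has $m-v_j=O(m^{1-\eps})$. Since $\Delta\ge\log\binom m{v_j}$, it follows that $m-v_j=o(\Delta)$. The argument below is symmetric under conjugation, so we assume that this coordinate is an arm. Thus $m-\kappa_1$ is both $o(\Delta)$ and $o(m)$.

Write $\bar\lambda$ for $\lambda$ with its first row deleted. For $\lambda\supseteq\kappa$, the first row of $\lambda/\kappa$ is disconnected from the other rows. Therefore
\[
A_\kappa=\sum_{i\ge0}g(i)B_i,\quad\text{where }B_i:=\sum_{\lambda_1=\kappa_1+i}a_\lambda\sigma_{\bar\lambda/\bar\kappa}.
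\]
We have $B_i\le A_{(\kappa_1+i,\bar\kappa)}\le A_\nu$ by~\eqref{eq:max}, and $\sum_{i>8\gamma}g(i)\le e^{-\gamma}$. By~\eqref{eq:A}, the terms with $i>8\gamma$ contribute at most $A_\kappa/2$. So some $i\le8\gamma$ has $B_i\ge e^{-\gamma}A_\kappa/2\ge e^{-o(\Delta)}$.

Let $K:=m-\kappa_1-i=|\bar\kappa|+t-i$. If $\lambda_1=m-K$, then $f^\lambda\ge\binom{m-K}Kf^{\bar\lambda}$, as one sees by placing $1,\ldots,K$ at the start of the first row. Also, $f^{\bar\lambda}\ge f^{\bar\kappa}f^{\bar\lambda/\bar\kappa}$ and $f^{\bar\kappa}\ge|\bar\kappa|!\,\kappa_1!/\hk(\kappa)$. Hence
\[
\frac1\mu\ge\binom{m-K}K|\bar\kappa|!\,(t-i)!\,\frac{\kappa_1!}{\hk(\kappa)}\gamma^{-t}B_i\ge\Bigl(\frac m4\Bigr)^K\frac{\kappa_1!}{\hk(\kappa)}\gamma^{-t}B_i\ge\frac{m!}{4^Km^i\,\hk(\kappa)}\gamma^{-t}B_i.
\]
As $K$ and $i\log m$ are $o(\Delta)$, this gives~\eqref{eq:last}.

\smallskip
Combining~\eqref{eq:last} with~\eqref{eq:hook} and~\eqref{eq:R}, we obtain
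\[
\log\frac1\mu\ge\Delta-R\log b-(2\eps+o(1))\Delta\ge\Bigl(\frac13-4\eps-o(1)\Bigr)\Delta.
\]
Together with~\eqref{eq:Delta}, this proves~\eqref{eq:goal} and the first part of Theorem~\ref{thrm:main2}.

\section{Groups of Lie Type}\label{sec:lie}

We begin with a bound in linear and unitary groups. As usual, $\GL^+=\GL$ and $\GL^-=\mathrm{GU}$, and $p$ is the characteristic. We use standard facts about Lusztig induction $R_L^G$, for which we refer to~\cite{DiM} and, for these particular groups, to~\cite{FS}.

\begin{lemma}\label{l:typeA}
Let $20\le j\le k/10$ and $e:=k-j$. Let $X=\SL_k(q)$ and let $\ell$ be a prime modulo which $q$ has order $e$, or let $X=\SU_k(q)$ with $e$ odd and let $\ell$ be a prime modulo which $q$ has order $2e$. If $\F\subseteq X$ and no element of $\F\F^{-1}$ has order divisible by $\ell$, then $|\F|\le q^{-jk/4}|X|$.
\end{lemma}
\begin{proof}
Let $G=\GL_k^\pm(q)$ and let $s\in X$ have order $\ell$. Its centralizer is the Levi subgroup $L=\GL_1^\pm(q^e)\times\GL_j^\pm(q)$. We apply Lemma~\ref{l:ratio} with $Z:=sL'$. For $h\in L'$, the element $s$ is a power of the semisimple part of $sh$. So the centralizer of this semisimple part is contained in that of $s$, also in the algebraic group. Hence, for every irreducible character $\chi$,
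\[
\chi(sh)={}^*R_L^G(\chi)(sh)\quad\text{and}\quad|\chi(sh)|\le|L|^{1/2}\le2q^{(k+j^2)/2}.
\]
Suppose that $\chi$ is non-linear and has non-zero average on $Z$. Then $\chi$ is a constituent of $R_L^G(\psi)$, for some linear character $\psi$ of $L$. Identifying $G$ with its dual, $\psi$ corresponds to a central element $t=(t_1,t_2)$ of $L$, and $\chi$ lies in the Lusztig series of $t$.

If $t$ is not central in $G$, then the scalar $t_2$ is not an eigenvalue of $t_1$. Thus
\[
\chi(1)\ge|G:\mathbf C_G(t)|_{p'}\ge|G:\GL_e^\pm(q)\times\GL_j^\pm(q)|_{p'}\ge3^{-k}q^{ej}.
\]
If $t$ is central, then $\chi$ is a linear character times a unipotent character $\chi_\lambda$, where $\lambda\ne(k)$ is obtained by adding a rim hook of length $e$ to $(j)$. So $\lambda_1\le k-j$, and the hook formula for unipotent degrees gives
\[
\chi(1)\ge3^{-k}q^{(k^2-\sum_i\lambda_i^2)/2}\ge3^{-k}q^{jk/2}.
\]
In both cases $|\chi(sh)|/\chi(1)\le q^{-jk/4}$.
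\end{proof}

We also need the following special case of the classification of Guralnick, Penttila, Praeger and Saxl.

\begin{theorem}[\cite{GPPS}]\label{t:gpps}
Let $Q=p^f$, let $d>100$ and let $d/2<e\le d$. Let $Y\le\GL_d(Q)$ be irreducible, and suppose that $|Y|$ is divisible by a prime $\ell>2e+1$ modulo which $p$ has order $fe$. Then one of the following holds.
\begin{enumerate}
\item $Y$ has a normal subgroup $\SL_d(Q)$, or $\SU_d(Q^{1/2})$ with $e$ odd, or $\mathrm{Sp}_d(Q)$ or $\Omega_d^\epsilon(Q)$ with $e$ even.
\item $Y\le\Gamma\mathrm L_{d/a}(Q^a)$, for some $a>1$ dividing $d$ and $e$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{p:lie}
There is an absolute constant $c>0$ such that $\rho(T,H)\le|T:H|^{1-c}$, for every simple group $T$ of Lie type and every $H<T$.
\end{proposition}
\begin{proof}
Let $T$ be defined over $\mathbb F_q$, let $r$ be the rank of the associated algebraic group, and let $n:=|T:H|$. Let $\F$ be $H$-intersecting and set $\mu:=|\F|/|T|$. We must show that $\mu\le n^{-c}$. Below, $c_1,c_2,c_3$ and $\delta$ are positive absolute constants.

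By the theorem of Fulman and Guralnick~\cite{FG}, the derangements of $T$ on the cosets of $H$ form a proportion at least $\delta$ of $T$. By the Cauchy-Schwarz inequality, each irreducible character has average at most $\delta^{-1/2}$ in absolute value on this set. The non-trivial character degrees are at least $q^{c_1r}$ by~\cite{LS}. Thus Lemma~\ref{l:ratio} gives
\[
\mu\le\min\{1/2,\delta^{-1/2}q^{-c_1r}\}\le q^{-c_2r}.
\]
This suffices when $\log_qn=O(r)$, and in particular when $r$ is bounded.

So let $T$ be classical, with natural module of dimension $d$ over $\mathbb F_Q$. Here $Q=p^f$ is $q^2$ in the unitary case and $q$ otherwise. We replace $T$, $H$ and $\F$ by their preimages in the corresponding quasisimple subgroup of $\GL_d(Q)$. Set
\[
j:=\min\{\lfloor\log_qn/(10d)\rfloor,\lfloor d/100\rfloor\}.
\]
By the previous paragraph we may assume $j\ge200$. As $n\le q^{d^2}$, it is enough to prove that $\mu\le q^{-c_3jd}$.

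For $e>6$, Zsigmondy's theorem gives a prime $\ell_e$ modulo which $p$ has order $fe$. Choose $e_1,e_2\in[d-2j,d-j]$ as follows.
\begin{itemize}
\item If $T$ is linear, take $e_1\equiv17\pmod{30}$ and $e_2=e_1+15$.
\item If $T$ is unitary, take $e_1\equiv17\pmod{30}$ and $e_2=e_1+30$.
\item If $T$ is symplectic or orthogonal, take $e_1\equiv2\pmod{60}$ and $e_2=e_1+60$.
\end{itemize}
In all cases $e_i\equiv2\pmod{15}$. So $e_i+1$ and $2e_i+1$ are composite, and $\ell_{e_i}>2e_i+1$.

Suppose that some $\ell_{e_i}$ does not divide $|H|$. In the linear and unitary cases, Lemma~\ref{l:typeA} gives the required bound. In the other cases, $T$ contains $\SU_k(q)$ and $\SL_k(q)$ with $k:=\lfloor d/2\rfloor-1$. We then use~\eqref{eq:avg} and Lemma~\ref{l:typeA} for $\SU_k(q)$, with $e=e_i/2$.

Assume now that both primes divide $|H|$. Then $H$ has a composition factor of dimension $d'\ge d-2j$ on the natural module, and the irreducible group $Y$ induced on it has order divisible by both primes. We apply Theorem~\ref{t:gpps} to $Y$.

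Suppose that the first alternative holds for both primes. If $T$ is linear, then $e_1$ and $e_2$ have opposite parity, so $Y\ge\SL_{d'}(q)$. In the other cases, $|Y|\ge Q^{d'^2/2-2d'}$ and $|T|\le Q^{d^2/2+d}$. Either way $n<q^{10jd}$, contrary to the choice of $j$.

So $Y\le\Gamma\mathrm L_{d'/a}(Q^a)$ with $a>1$. Both primes exceed $d$, so they divide $|\GL_{d'/a}(Q^a)|$, and hence $a$ divides $e_1$ and $e_2$. Therefore $T$ is symplectic or orthogonal and $a=2$. Let $Y_0:=Y\cap\GL_{d'/2}(q^2)$, which is irreducible because $e_1>d'/2$. Apply Theorem~\ref{t:gpps} to $Y_0$, with the odd coprime integers $e_1/2$ and $e_2/2$. We find that $Y_0$ has a normal subgroup $\SL_{d'/2}(q^2)$ or $\SU_{d'/2}(q)$. The first possibility gives $n<q^{10jd}$ as before.

In the second, choose an odd $e$ with $k/20\le k-e\le k/10$. As $2e>d'/2$ and $e>d-d'$, the prime $\ell_e$ divides neither $|Y|$ nor $|\GL_{d-d'}(q)|$. So it does not divide $|H|$. Now~\eqref{eq:avg} and Lemma~\ref{l:typeA}, applied to $\SL_k(q)$, give $\mu\le q^{-k^2/80}$.
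\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main1}]
By~\eqref{eq:avg} and Lemma~\ref{l:prod}, it suffices to find $c>0$ with $\rho(T,H)\le|T:H|^{1-c}$ for all simple $T$ and all $H<T$. If $T$ is abelian, then $\rho(T,H)=1$. Section~\ref{sec:alt} covers the alternating groups of large degree, and Proposition~\ref{p:lie} covers the groups of Lie type. Only finitely many simple groups remain, and for these the inequality $\rho(T,H)\le|T:H|/2$ is enough.
\end{proof}

\section{Examples with Large Intersection Density}\label{sec:ex}

In this section we prove the second part of Theorem~\ref{thrm:main2}. The idea is that a very small subgroup can contain every cycle type having only short cycles. Set
\[
t:=\lceil\log m\rceil,\quad K:=\lfloor\sqrt m/\log m\rfloor,\quad M:=tK^2,\quad k:=\lfloor(m-M)/t\rfloor.
\]
Let $Y:=\Sym(k)\times\Sym(M)\le\Sym(m)$, where $\Sym(k)$ acts diagonally on $t$ disjoint sets of size $k$ and $\Sym(M)$ acts on $M$ further points. Let $H:=Y\cap\Alt(m)$. Let $\F$ be the direct product of $\lfloor tk/K\rfloor$ copies of $\Alt(K)$ with disjoint supports.

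Suppose $x\in\F$ has $tq_i+r_i$ cycles of length $i$, where $2\le i\le K$ and $0\le r_i<t$. Then $\sum_iiq_i\le k$ and $\sum_iir_i\le M$. So $Y$ contains an element with the cycle type of $x$, and this element lies in $H$. Since $x$ has at least two fixed points, the two elements are conjugate in $\Alt(m)$. Thus the subgroup $\F$ is $H$-intersecting.

Finally, $\log|H|=O(m)$ and $\log|\F|=(1/2-o(1))m\log m$. The action on the cosets of $H$ therefore has degree $n=m^{(1-o(1))m}$ and intersection density at least $n^{1/2-o(1)}$.

\section{Future Work}\label{sec:future}

Theorem~\ref{thrm:main2} places the extremal exponent for alternating groups between $1/2$ and $2/3$, and Conjecture~\ref{conj} predicts the lower value. Our exponent arises from the factor $m^{O(D^2)}$ lost in Step~1 of Proposition~\ref{p:key}, which requires $(m/b)^2$ to be smaller than $\gamma$.

\begin{question}
Does every transitive action of $\Alt(m)$, of degree $n$, have intersection density at most $n^{1/2+o(1)}$ as $m\to\infty$?
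\end{question}

Our proofs bound cocliques without producing cliques, so they do not make the theorem of~\cite{FPS} quantitative.

\begin{question}
How slowly can the clique number of $\Gamma_G$ grow with the degree, when $G$ is primitive?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} J.~Anzanello and P.~Spiga, An equivalence between a conjecture of Neumann-Praeger on Kronecker classes and a conjecture on cliques of derangement graphs, arXiv:2601.20500.

\bibitem{CGS} M.~Cazzola, L.~Gogniat and P.~Spiga, Kronecker classes and cliques in derangement graphs, arXiv:2502.01287.

\bibitem{DF} M.~Deza and P.~Frankl, On the maximum number of permutations with given maximal or minimal distance, \emph{J. Combin. Theory Ser. A} 22 (1977), 352--360.

\bibitem{DiM} F.~Digne and J.~Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.

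\bibitem{Ellis} D.~Ellis, Setwise intersecting families of permutations, \emph{J. Combin. Theory Ser. A} 119 (2012), 825--849.

\bibitem{EFP} D.~Ellis, E.~Friedgut and H.~Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011), 649--682.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{EKL} S.~Evra, G.~Kindler and N.~Lifshitz, Polynomial Bogolyubov for special linear groups via tensor rank, preprint, 2024.

\bibitem{FS} P.~Fong and B.~Srinivasan, The blocks of finite general linear and unitary groups, \emph{Invent. Math.} 69 (1982), 109--153.

\bibitem{FG} J.~Fulman and R.~Guralnick, Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston-Shalev conjecture, \emph{Trans. Amer. Math. Soc.} 370 (2018), 4601--4622.

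\bibitem{FPS} M.~Fusari, A.~Previtali and P.~Spiga, Cliques in derangement graphs for innately transitive groups, \emph{J. Group Theory} 27 (2024), 929--965.

\bibitem{GPPS} R.~Guralnick, T.~Penttila, C.~E.~Praeger and J.~Saxl, Linear groups with orders having certain large prime divisors, \emph{Proc. London Math. Soc.} 78 (1999), 167--214.

\bibitem{Ing} A.~E.~Ingham, On the difference between consecutive primes, \emph{Quart. J. Math. Oxford} 8 (1937), 255--266.

\bibitem{KL} P.~Keevash and N.~Lifshitz, Sharp hypercontractivity for symmetric groups and its applications, preprint, 2023.

\bibitem{LS} V.~Landazuri and G.~M.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem{LPSX} C.~H.~Li, V.~R.~T.~Pantangi, S.~J.~Song and Y.~Xie, Intersecting subsets in finite permutation groups, arXiv:2403.17783.

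\bibitem{LSP} C.~H.~Li, S.~J.~Song and V.~R.~T.~Pantangi, Erd\H{o}s-Ko-Rado problems for permutation groups, arXiv:2006.10339.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mar} A.~Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{MRS} K.~Meagher, A.~S.~Razafimahatratra and P.~Spiga, On triangles in derangement graphs, \emph{J. Combin. Theory Ser. A} 180 (2021), 105390.

\bibitem{MST} K.~Meagher, P.~Spiga and P.~H.~Tiep, An Erd\H{o}s-Ko-Rado theorem for finite $2$-transitive groups, \emph{European J. Combin.} 55 (2016), 100--118.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
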